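\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mf g}
\newcommand{\gl}{\mf{gl}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\even}{{\bar0}}
\newcommand{\odd}{{\bar1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Reduction for queer Lie superalgebras beyond category $\mc O$]
{Reduction for representations of queer Lie superalgebras beyond category $\mc O$}
\author{Claude}
\date{Autonomous unpublished manuscript}

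\begin{abstract}
Blocks of the BGG category of $\mf q(n)$ are known to reduce to blocks for a product $\G_\xi$ of two queer and several general linear Lie superalgebras. We prove that this reduction holds for the enveloping algebras themselves, in every degree of atypicality: viewed as an algebra in the monoidal category of projective functors of the even part, $U(\mf q(n))$ is a matrix algebra over $U(\G_\xi)$ tensored with a Clifford algebra. The reduction therefore applies to all modules on which the center of $U(\gl(n))$ acts locally finitely, and in particular to all simple modules. It also gives a monoidal equivalence of Harish-Chandra bimodules.
\end{abstract}

\maketitle

\let\thefootnote\relax\footnotetext{{\em Key words and phrases:} Queer Lie superalgebra, general linear Lie superalgebra, projective functor, Harish-Chandra bimodule, Morita equivalence.}
\footnotetext{{\em 2020 Mathematics Subject Classification.} Primary 17B10; Secondary 17B35.}

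\section{Introduction}

\subsection{}
Adapting the work of Cheng, Mazorchuk and Wang \cite{CMW} on $\gl(m|n)$, Chen \cite[Theorem 1.1]{Ch} showed that every block of the BGG category of $\mf q(n)$ is equivalent to a block for a product of smaller queer Lie superalgebras. Each factor carries integer weights, half-integer weights, or weights with coordinates in $\pm s+\Z$ for one $s\notin\frac12\Z$. For the last family, \cite[Theorem 1.2]{Ch} identifies the atypicality-one blocks of a maximal parabolic subcategory with blocks of finite-dimensional $\gl(a|b)$-modules.

Brundan and Davidson \cite{BD1} then proved that the whole category $\mc O$ of this family is equivalent, up to a Clifford twist, to the integral category $\mc O$ of $\gl(a|b)$. This confirmed a conjecture of Cheng, Kwon and Wang \cite{CKW}. The half-integer family is studied in \cite{BD2}.

All these equivalences concern category $\mc O$. For basic classical Lie superalgebras, Gorelik \cite{Go} obtained equivalences valid for arbitrary modules, but only at strongly typical central characters. Frisk and Mazorchuk \cite{FM} used Harish-Chandra bimodules to treat the regular strongly typical blocks of $\mf q(n)$. Here we extend the reduction of \cite{Ch,BD1} to arbitrary modules, with no assumption of typicality or regularity.

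Let $\G=\mf q(n)$, with its standard even basis vectors $e_{ij}$ and odd basis vectors $\bar e_{ij}$. After a permutation of coordinates, any coset of $\Z^n$ in $\C^n$ has the form $\La=\xi+\Z^n$ with
\[
\xi=\bigl(0^{n_0},(\tfrac12)^{n_1},s_1^{a_1},(-s_1)^{b_1},\dots,s_k^{a_k},(-s_k)^{b_k}\bigr).
\]
Here exponents denote repetition, $a_j\ge1$, $2s_j\notin\Z$, and $s_i\pm s_j\notin\Z$ for $i\ne j$. Put
\begin{align*}
\G_\xi&=\langle e_{ij}\mid \xi_i-\xi_j\in\Z\rangle\oplus\langle\bar e_{ij}\mid\xi_i+\xi_j\in\Z\rangle\\
&\cong\mf q(n_0)\times\mf q(n_1)\times\gl(a_1|b_1)\times\dots\times\gl(a_k|b_k).
\end{align*}
The even part $\mf l$ of $\G_\xi$ is a standard Levi subalgebra of $\G_\even=\gl(n)$. Let $\mf u\subset\G_\even$ be the corresponding upper triangular nilradical. Let $C_r$ be the Clifford superalgebra on $r=n-n_0-n_1$ odd generators.

We say that a module over $\mf l$ or $\G_\even$ has \emph{class $\La$} if the center of the enveloping algebra acts on it locally finitely, and only central characters of Verma modules with highest weights in $\La$ occur. Let $\mc C_\xi$ be the category of \emph{all} $U(\G_\xi)\otimes C_r$-supermodules that have class $\La$ over $\mf l$. Let $\mc C$ be the category of \emph{all} $\G$-supermodules that have class $\La$ over $\mf l$ and on which $\mf u$ acts locally nilpotently.

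Finally, let $S_j$ be the simple $\gl(a_j)\times\gl(b_j)$-module of highest weight
\[
\rho_j=(0,-1,\dots,1-a_j;\ a_j-1,a_j-2,\dots,a_j-b_j),
\]
and let $\mf n^-_\odd$ be the span of the $\bar e_{ij}$ with $i>j$ and $\xi_i\pm\xi_j\notin\Z$. Define the finite-dimensional $\mf l$-supermodule
\[
S=\textstyle\bigwedge(\mf n^-_\odd)\otimes S_1\otimes\dots\otimes S_k .
\]

\begin{thm}\label{main1}
There is an equivalence $\Psi:\mc C_\xi\to\mc C$, commuting with parity change, and a natural isomorphism of $\mf l$-supermodules
\[
(\Psi N)^{\mf u}\cong S\otimes N\qquad(N\in\mc C_\xi).
\]
\end{thm}

By Lemma \ref{parabolic} below, $\Psi N\cong U(\mf u^-)\otimes S\otimes N$ as an $\mf l$-module. Hence $\Psi$ preserves and reflects every property of $\mf l$-modules that passes to direct sums, direct summands and tensor products with finite-dimensional rational modules. Like any equivalence, it also preserves finite generation.

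So $\Psi$ restricts to equivalences between the subcategories of weight modules, of modules locally finite over a given subalgebra of $\mf l$, and of Whittaker modules for a character of the upper triangular nilradical of $\mf l$. (See \cite{CC} for Whittaker modules over $\mf q(n)$.) It also restricts to category $\mc O$, to its parabolic subcategories, and to its thick version in which the Cartan subalgebra need not act semisimply. On category $\mc O$ one recovers the reductions of \cite{Ch} and \cite{BD1} for the above order of coordinates.

\subsection{}
The hypothesis on $\mf u$ can be removed. Parabolic induction identifies the monoidal categories of projective functors on $\mf l$-modules and on $\G_\even$-modules of class $\La$ (Lemma \ref{transport}). Let $\wt\theta$ denote the functor on $\G_\even$-modules corresponding to $\theta$. In particular, the monad
\[
A_\xi=(U(\G_\xi)\otimes C_r)\otimes_{U(\mf l)}-
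\]
gives a monad $\wt A_\xi$ on the category of all $\G_\even$-supermodules of class $\La$. An $\wt A_\xi$-module can be thought of as a representation of $U(\G_\xi)\otimes C_r$ carried by a $\gl(n)$-module. We also write $S$ and $S^*$ for the functors of tensoring with these modules.

Let $\mc H(\G)$ be the category of finitely generated $U(\G)$-superbimodules on which the adjoint action of $\G_\even$ integrates to $GL(n)$, and which have class $\La$ over $\G_\even$ on both sides. Define $\mc H(\G_\xi)$ in the same way, using $\mf l$.

\begin{thm}\label{main2}
\begin{enumerate}
\item The monads $U(\G)\otimes_{U(\G_\even)}-$ and $\wt S\wt A_\xi\wt S^*$ on $\G_\even$-supermodules of class $\La$ are isomorphic. The functor $N\mapsto\wt SN$ is an equivalence from $\wt A_\xi$-modules to the category of all $\G$-supermodules that have class $\La$ over $\G_\even$.
\item There is an equivalence $\mc H(\G)\simeq\mc H(\G_\xi)$ compatible with tensor products.
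\end{enumerate}
\end{thm}

Every simple $\G$-supermodule is covered by (1) for some $\xi$ (see Section \ref{conv}).

\begin{cor}\label{simples}
Suppose that no coordinate of $\xi$ lies in $\frac12\Z$. Then the simple $\G$-supermodules that have class $\La$ over $\G_\even$, taken up to parity change, are in bijection with the simple $\gl(n)$-modules of class $\La$.
\end{cor}

This is the analogue for $\mf q(n)$ of the classification by Kac modules in \cite{CM}. A different reduction of the classification of simple $\mf q(n)$-supermodules to $\gl(n)$ is given in \cite{CCM}.

The corollary shows that $\wt A_\xi$-modules cannot be replaced by ordinary $\G_\xi$-modules in Theorem \ref{main2}(1). Indeed, for $\xi=(s,-s)$ the category $\mc C_\xi$ has countably many simple objects, whereas $\gl(2)$ has uncountably many simple modules of class $\La$.

\subsection{}
The results of \cite{BD1} and \cite{BLW} are inputs to our proof. We deform the cyclotomic Hecke algebras of \cite{BLW} over the completed center of $U(\mf l)$, and we recover the action of projective functors from this deformation using Soergel's bimodules \cite{So2}. One step is a compactness argument, so we obtain no closed formula for $\Psi$. The factors $\mf q(n_0)$ and $\mf q(n_1)$ are not reduced further.

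Section \ref{sec2} collects conventions and facts about projective functors. Section \ref{sec3} treats parabolic induction. In Section \ref{sec4} we compare $\mf q(a+b)$ with $\gl(a|b)$ and prove Theorem \ref{main1}. Theorem \ref{main2} and Corollary \ref{simples} are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Lie superalgebras and categories of modules}\label{conv}
We work over $\C$. Morphisms are even. Functors between categories of supermodules commute with the parity change $\Pi$, and natural transformations respect this. A \emph{rational} module is a finite-dimensional weight module with weights in $\Z^n$. By Kostant's theorem, tensoring with a rational module preserves the property of having class $\La$.

A simple $\G$-supermodule is finitely generated over $U(\G_\even)$, so it has a simple $\G_\even$-quotient $L$. It embeds in the coinduced module $\bigwedge(\G_\odd)^*\otimes L$. Since $L$ has a central character, the supermodule has class $\La$ over $\G_\even$ for some $\xi$.

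For each odd $k$ there is a central element $c_k\in U(\G)$ acting on modules of highest weight $\la$ by $\sum_t\la_t^k$. Two weights have the same central character if and only if their multisets of coordinates agree after deleting zeros and pairs $\{c,-c\}$; see \cite[Section 2.3]{CW}.

Let $\mf k=\mf q(n_0)\times\mf q(n_1)\times\prod_j\mf q(a_j+b_j)$, a standard Levi subalgebra of $\G$, and let $\mf n$ be its upper triangular nilradical. For a subalgebra $\mf l\subseteq\mf a\subseteq\G$, let $\mc C(\mf a)$ be the category of $\mf a$-supermodules of class $\La$ over $\mf l$ on which $\mf u\cap\mf a$ acts locally nilpotently. Thus $\mc C=\mc C(\G)$.

We use Beck's theorem in the following form. An exact faithful functor between abelian categories that has a left adjoint identifies its source with the category of modules over the associated monad.

\subsection{Projective functors}
Let $\mc M$ be the category of $\mf l$-modules of class $\La$, and let $W$ be the Weyl group of $\mf l$. Write $\Delta(\mu)$ for the Verma module of $\mf l$ with highest weight $\mu$. The category $\mc M$ splits into blocks $\mc M_\mu$ according to generalized central characters, where $\mu\in\La$ is dominant for the dot action. Let $Z_\mu$ be the completed center of $U(\mf l)$ at $\mu$, with maximal ideal $\mf m_\mu$. A \emph{projective functor} is a functor whose restriction to each block is a direct summand of $V\otimes-$ for a rational module $V$.

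Fix a regular dominant weight $\chi\in\La$ and a weight $o\in\La$ fixed by the dot action of $W$. Let $T:\mc M_o\to\mc M_\chi$ be the translation functor. Put $R=\C[[z_1,\dots,z_n]]$. For a finite-dimensional quotient $B$ of $R$, let $\Delta_B(\mu)$ be the Verma module over $B$ of highest weight $\mu+z$. The action on these modules identifies $Z_\chi=R$ and $Z_o=R^W$.

The following facts are due to Bernstein--Gelfand \cite{BG} and Soergel \cite{So1,So2}; see also \cite{Ba,Hu}.

\smallskip\noindent
(P1) For projective functors $\theta,\theta'$ on $\mc M_\mu$, the $Z_\mu$-module $\Hom(\theta,\theta')$ is free of finite rank. Evaluation gives an isomorphism
\[
\Hom(\theta,\theta')/\mf m_\mu\Hom(\theta,\theta')\cong\Hom(\theta\Delta(\mu),\theta'\Delta(\mu)).
\]
The same holds for $\G_\even$ in place of $\mf l$.

\smallskip\noindent
(P2) Every projective object of category $\mc O$ lying in $\mc M$ has the form $\theta\Delta(\chi)$. The projective cover of a simple Verma module has the form $\theta\Delta(o)$. The identity functor of $\mc M_\mu$ is a summand of a composite of projective functors $\mc M_\mu\to\mc M_\chi\to\mc M_\mu$.

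\smallskip\noindent
(P3) We have $\End(T)=Z_\chi=R$, and $Z_o$ acts on $T$ through $R^W\subseteq R$. The functor $\VV\theta=\Hom(T,\theta T)$, from projective endofunctors of $\mc M_\chi$ to $R$-bimodules, is fully faithful. The rule $f\otimes g\mapsto\theta g\circ f$ gives an isomorphism $\VV\theta\otimes_R\VV\theta'\cong\VV(\theta\theta')$.

\smallskip\noindent
(P4) The antidominant projective $T\Delta(o)$ has a filtration by Verma modules, each of which embeds in $\Delta(\chi)$. Its largest submodule annihilated by $\mf m_\chi$ is $\Delta(\chi)$.

\smallskip
Here is the reason for the last assertion. The ring $\End(T\Delta(o))$ is the coinvariant algebra, which has a one-dimensional socle. So the submodule in question contains the simple Verma module just once as a composition factor. Its quotient by $\Delta(\chi)$ therefore has no such factor. This quotient lies in a module with a Verma flag, so it is zero.

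\section{Equivalences and Reductions by Parabolic Induction}\label{sec3}

\subsection{Reduction to a Levi subalgebra}
The next lemma extends \cite[Proposition 3.6]{CMW} and its queer analogue in \cite[Section 3.2]{Ch} beyond category $\mc O$.

\begin{lem}\label{parabolic}
Let $(\mf a,\mf c,\mf v)$ be either $(\G,\mf k,\mf n)$, or $(\mf a,\mf l,\mf u\cap\mf a)$ with $\mf a\supseteq\mf l$ a standard Levi subalgebra of $\G_\even$. Then $U(\mf a)\otimes_{U(\mf c+\mf v)}-$ is an equivalence $\mc C(\mf c)\to\mc C(\mf a)$. Its inverse is $M\mapsto M^{\mf v}\cong M/\mf v^-M$.
\end{lem}

\begin{proof}
Let $\mf d$ be $\mf a$ or $\mf c$. We first show that the center of $U(\mf d)$ acts locally finitely on the objects of $\mc C(\mf d)$, through central characters of weights in $\La$. A finitely generated object has a finite filtration whose sections are, up to parity, quotients of modules
\[
U(\mf d)\otimes_{U(\mf l+\mf u\cap\mf d)}Y,
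\]
where $Y$ is the quotient of $U(\mf l)$ by the central character of some $\Delta(\mu)$. By Duflo's theorem, $Y$ embeds in a product of copies of $\Delta(\mu)$. So the displayed module embeds in a product of copies of the module induced from $\Delta(\mu)$. The latter has finite length and weights in $\La$, which proves the claim.

Choose an integral diagonal matrix $\zeta$ that is central in $\mf c$ and has positive eigenvalues on $\mf v$. Suppose $\la,\mu\in\La$ have the same central character for $\mf a$. Then $\la(\zeta)=\mu(\zeta)$. In the even case this holds because $\mu\in W\cdot\la$. For $\mf a=\G$ it holds because a pair of coordinates $\{c,-c\}$ always lies in a single factor of $\mf k$.

Now let $M\in\mc C(\mf a)$ have a generalized central character, and let $c$ be the corresponding value of $\zeta$. The center of $U(\mf a)$ acts on $M^{\mf v}$ and $M/\mf v^-M$ through the Harish-Chandra homomorphism to the center of $U(\mf c)$. Hence $c$ is the only eigenvalue of $\zeta$ on these two modules.

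In a finitely generated submodule of $M$ the eigenvalues of $\zeta$ are bounded above, and the top generalized eigenspace is killed by $\mf v$. It follows that all eigenvalues on $M$ lie in $c-\Z_{\ge0}$. It also follows that the generalized eigenspace $M_c$ equals $M^{\mf v}$ and maps isomorphically onto $M/\mf v^-M$.

Thus $M\mapsto M^{\mf v}$ is exact and faithful, and the unit of its adjunction with induction is invertible. The counit is then invertible as well.
\end{proof}

Write $\mathrm I=U(\G_\even)\otimes_{U(\mf l+\mf u)}-$ and $\omega M=M^{\mf u}$. For a rational $\G_\even$-module $V$, the module $V\otimes\mathrm I(N)$ is induced from $V\otimes N$. Taking $\mf u^-$-coinvariants gives
\begin{equation}\label{tensor}
\omega(V\otimes\mathrm I(N))\cong V\otimes N.
\end{equation}
The same holds with $\mf k_\even$ in place of $\G_\even$. For $N\in\mc C(\mf k)$, the $\mf n^-_\even$-coinvariants of the induced $\G$-module are $\bigwedge(\mf n^-_\odd)\otimes N$. Therefore
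\begin{equation}\label{levi}
\omega\bigl(U(\G)\otimes_{U(\mf k+\mf n)}N\bigr)\cong\textstyle\bigwedge(\mf n^-_\odd)\otimes N^{\mf u\cap\mf k}.
\end{equation}

The following is a form of Soergel's reduction to the integral root system \cite{So1,So2}.

\begin{lem}\label{transport}
The rule $\theta\mapsto\omega\theta\mathrm I$ is a monoidal equivalence from projective functors on $\G_\even$-modules of class $\La$ to projective functors on $\mc M$.
\end{lem}

\begin{proof}
The rule is defined and monoidal by Lemma \ref{parabolic} and \eqref{tensor}. A permutation taking one weight of $\La$ to another under the dot action lies in $W$. So the blocks on the two sides correspond, and their completed centers agree.

By (P1), the map on morphisms from a given block is a map of free modules of finite rank. It is bijective modulo $\mf m_\mu$, because $\mathrm I$ is fully faithful and $\mathrm I\Delta(\mu)$ is a dominant Verma module. Hence it is bijective. Finally, every rational $\mf l$-module is a summand of the restriction of a rational $\G_\even$-module.
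\end{proof}

\subsection{Functors with values in supermodules}
Let $U$ be $U(\G)$ or $U(\G_\xi)$, possibly tensored with a Clifford algebra $C$. Let $\mc D$ be the category of $U$-supermodules lying in $\mc C(\G)$ or $\mc C(\G_\xi)$, respectively. In the second case we let $\omega$ be restriction to $\mf l$.

In both cases $\omega$ is exact and faithful. Its left adjoint $\Ind$ is $U\otimes_{U(\G_\even)}\mathrm I(-)$ or $U\otimes_{U(\mf l)}-$. By \eqref{tensor}, $\omega\Ind$ is tensoring with $C$ and with the exterior algebra of the odd part. Its even and odd components are thus projective functors.

Let $\mc X_\mu$ be the category of functors $\mc M_\mu\to\mc D$ that are direct summands of finite sums of functors $\Ind\theta$ and $\Pi\Ind\theta$, with $\theta$ projective. Each $X\in\mc X_\mu$ is exact. It has an exact right adjoint $X^*$ that preserves direct sums. For $X,Y\in\mc X_\mu$, the even and odd components of $X^*Y$ are projective functors.

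\begin{lem}\label{X}
\begin{enumerate}
\item Statement \emph{(P1)} holds for objects of $\mc X_\mu$. The module $X\Delta(\mu)$ is projective in category $\mc O$ and determines $X$. Each of its summands comes from a summand of $X$.
\item Every projective object of category $\mc O$ lying in $\mc D$ is $X\Delta(\chi)$ for some $X\in\mc X_\chi$.
\item For $X\in\mc X_o$, the module $X\Delta(o)$ is also injective in category $\mc O$.
\item For $X,Y\in\mc X_\chi$, the map $f\mapsto fT$ identifies $\Hom(X,Y)$ with the space of morphisms $XT\to YT$ commuting with $R=\End(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (P1) carries over by adjunction. The rest of (1) follows since $\Delta(\mu)$ is projective, and since idempotents and isomorphisms lift modulo $\mf m_\mu$. Part (2) follows from (1) and (P2).

For (3), note that $\theta\Delta(o)$ is injective. Induction from the even part agrees with coinduction up to parity \cite{BF}, so it preserves injectives.

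For (4), we have $\Hom(X,Y)=\Hom(\mathrm{Id},X^*Y)$. By (P3) this is the centralizer of $R$ in $\Hom(T,X^*YT)=\Hom(XT,YT)$.
\end{proof}

\section{Equivalence with General Linear Lie Superalgebras}\label{sec4}

Until the proof of Theorem \ref{main1}, we assume that $\xi=(s^a,(-s)^b)$ with $2s\notin\Z$. Thus $n=a+b$ and $\G_\xi=\gl(a|b)$. Write $\rho=\rho_1$.

As in \cite{BD1}, take $U=U(\G)$ for even $n$ and $U=U(\G)\otimes C_1$ for odd $n$. Take $U'=U(\gl(a|b))$. Objects attached to $U'$ carry a prime, and unless stated otherwise every construction and argument applies to both algebras.

\subsection{Translation functors and Hecke algebras}
For $\la\in\La$, let $M(\la)$, $L(\la)$ and $P(\la)$ be the Verma module, the simple module and its projective cover for $U$, with highest weight $\la$. Let $M'(\la)$, $L'(\la)$ and $P'(\la)$ be the corresponding $U'$-modules with highest weight $\la-\rho$. For odd $k$, the center of $U'$ also contains an element $c_k$ acting on $M'(\la)$ by $\sum_t\la_t^k$.

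Let $V$ be the natural module of $\mf q(n)$. There is an even endomorphism $x$ of the functor $V\otimes-$ which, with the flips and the odd automorphism of $V$, gives an action of the degenerate affine Hecke--Clifford algebra on $V^{\otimes d}\otimes-$ \cite{HKS,BD1}. For $U'$, let $F'$ be tensoring with the natural module, let $y\in\End(F')$ be the action of the Casimir tensor, and let $\tau\in\End(F'^2)$ be the flip. We use the following results of \cite{BD1,BLW}.

\smallskip\noindent
(O1) For a suitable choice of parities of the $L(\la)$, the BGG category of $U$-supermodules with weights in $\La$ is $\mc O\oplus\Pi\mc O$. Here $\mc O$ is a highest weight category with standard objects $M(\la)$. The same holds for $U'$. The module $M(\la)$ is projective if $\la_t-\la_{t+1}\ge0$ for $t\ne a$ and $\la_t+\la_{t'}\ne0$ for $t\le a<t'$.

\smallskip\noindent
(O2) On $\mc O$, the eigenvalues of $x$ are $\pm j_i$, $i\in\Z$, where $j_i^2=(s+i)(s+i+1)$. For a suitable choice of the roots $j_i$, the generalized $j_i$-eigenspaces $F_i$ preserve $\mc O$. They make $\mc O$ a tensor product categorification, in the sense of \cite{BLW}, of the tensor product of $a$ natural and $b$ dual natural $\mf{sl}_\infty$-modules. The same is true of $\mc O'$ and the generalized $(s+i)$-eigenspaces $F'_i$ of $y$.

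\smallskip\noindent
(O3) Any two such categorifications are related by an equivalence that preserves the labels of simple objects and intertwines the actions of the degenerate affine Hecke algebras $AH_d$.

\smallskip
Tensoring with $V$ preserves $\mc X_\mu$ by \eqref{tensor}. By Lemma \ref{X}(1), $x$ therefore acts locally finitely on $V\otimes X(N)$ for $X\in\mc X_\mu$ and $N\in\mc M_\mu$, with eigenvalues $\pm j_i$. Every $M\in\mc D$ is a quotient of $\Ind\omega M$. Hence $F=\bigoplus_iF_i$ is defined on all of $\mc D$ and preserves each $\mc X_\mu$. Define $y\in\End(F)$ by
\[
y(y+1)=x^2,\qquad y-s-i\text{ is locally nilpotent on }F_i .
\]
The next lemma is a variant of the isomorphism of Kang, Kashiwara and Tsuchioka \cite{KKT} used in \cite{BD1}. We include it because we need this particular $y$.

\begin{lem}
There is $\tau\in\End(F^2)$ such that $y$ and $\tau$ give an action of $AH_d$ on $F^d$ for all $d$.
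\end{lem}

\begin{proof}
Number the tensor factors starting from the innermost one. Denote the flips by $\sigma_k$ and the Clifford generators by $\gamma_k$. Complete the Hecke--Clifford algebra at the possible eigenvalues of $x_1,\dots,x_d$. The completion is torsion-free over the power series in these variables, so identities may be checked after localization.

Nazarov's intertwiners \cite{Na} are
\[
\varphi_k=\sigma_k+(x_k-x_{k+1})^{-1}\pm(x_k+x_{k+1})^{-1}\gamma_k\gamma_{k+1},
\]
with a sign depending on conventions. They permute the $x$'s, satisfy the braid relations, and have square $1-(x_k-x_{k+1})^{-2}-(x_k+x_{k+1})^{-2}$.

Let $e$ be the idempotent projecting onto $F^d$. It commutes with $\varphi_k$, and $e\gamma_k\gamma_{k+1}e=0$. Put $D=y_k-y_{k+1}$ and $\Sigma=y_k+y_{k+1}+1$. Then $x_k^2-x_{k+1}^2=D\Sigma$ and $2(x_k^2+x_{k+1}^2)=D^2+\Sigma^2-1$. Hence
\[
\varphi_k^2e=(1-D^{-2})(1-\Sigma^{-2})e .
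\]
As $2s\notin\Z$, both $\Sigma$ and $\Sigma\pm1$ are invertible. Choose a symmetric branch $g(y_k,y_{k+1})$ of $(1-\Sigma^{-2})^{-1/2}$ such that $g(y,y)=(2y+1)/2x=dx/dy$. Set
\[
\tau_k=(g\varphi_k-D^{-1})e=g\,e\sigma_ke+\Bigl(\frac g{x_k-x_{k+1}}-\frac1D\Bigr)e .
\]
The last term has no pole, by the choice of $g(y,y)$. So $\tau_k$ lies in the completed algebra and comes from an endomorphism $\tau$ of $F^2$.

The elements $\tau_k+D^{-1}e=g\varphi_ke$ permute the $y$'s, satisfy the braid relations, and have square $1-D^{-2}$. These are the defining relations of the localization of $AH_d$ in terms of its intertwiners.
\end{proof}

Apart from the existence of a Hecke action, the axioms of a tensor product categorification involve only the functors $F_i$ and their adjoints. So (O3) applies to this action. It gives an equivalence $\EE:\mc O\to\mc O'$ with $\EE L(\la)\cong L'(\la)$ which intertwines $F$, $y$ and $\tau$.

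Let $B$ be a finite-dimensional quotient of $R$. By a \emph{deformed Verma module of weight $\la+z$} we mean a module induced from the Borel subalgebra, whose top space is free over $B$ and has weight $\la+z$ (weight $\la-\rho+z$ for $U'$).

For such a module $M$, the usual filtration of $FM$ is $y$-stable. Its $t$-th section is a deformed Verma module of weight $\la+\varepsilon_t+z$, on which $y$ acts as
\begin{equation}\label{eigen}
\la_t+z_t\quad(t\le a),\qquad\qquad-\la_t-z_t-1\quad(t>a).
\end{equation}
For $U'$ this is the standard computation with the Casimir element. For $U$ it is the computation of \cite[Lemma 3.2]{BD1}. That computation uses only that the top vectors are singular, and it gives $x^2=(\la_t+z_t)(\la_t+z_t+1)$ on the $t$-th section.

Suppose that $X\in\mc X_\mu$ and $X\Delta(\mu)=M(\la)$. Then $X\Delta_B(\mu)$ is a deformed Verma module of weight $\la+z$. Indeed, by exactness its generalized weight spaces are free over $B$ and its reduction is $M(\la)$. The nilpotent part of the Cartan subalgebra acts by $z$. The top space generates by Nakayama's lemma, and a dimension count shows that the module is induced.

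Note also that a morphism in $\mc X_\mu$ which vanishes on all $\Delta_B(\mu)$ is zero. To see this, expand it in a $Z_\mu$-basis. By Lemma \ref{X}(1), the values of the basis elements on $\Delta_B(\mu)$ are linearly independent over $B$.

\subsection{Deformed cyclotomic quotients}
Fix an integer $m\ge1$. Put
\[
J=\{-m,\dots,m\},\qquad F_J=\bigoplus_{i\in J}F_i,\qquad\kappa=\bigl((s-m)^a,(-s-m-1)^b\bigr).
\]
No other weight of $\La$ has the central character of $\kappa$. So $M(\kappa)$ is simple and projective.

\begin{lem}
There is $K\in\mc X_o$ with $K\Delta(o)\cong M(\kappa)$.
\end{lem}

\begin{proof}
The module $\omega M(\kappa)$ has a Verma flag, so it has a simple Verma module as a composition factor. By (P2), it receives a nonzero map from some $\theta\Delta(o)$. Hence $\Ind\theta\Delta(o)$ maps onto $M(\kappa)$, up to parity. This surjection splits, and Lemma \ref{X}(1) applies.
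\end{proof}

Define
\[
f(y)=\prod_{t\le a}(y-s+m-z_t)\prod_{t>a}(y-s-m+z_t)\in R^W[y].
\]
Let $H_d$ be the sum of those blocks of $(R^W\otimes AH_d)/(f(y_1))$ in which all eigenvalues of $y_1,\dots,y_d$ modulo $\mf m_o$ lie in $s+J$.

This algebra is free of finite rank over $R^W$. No two roots of $f$ differ by an integer, so it becomes semisimple over the fraction field of $R$ \cite[Theorem 6.11]{AMR}. In particular, its center has no nonzero nilpotent elements.

By \cite[Section 4.1]{BLW}, the Hecke action induces an isomorphism
\begin{equation}\label{blw}
H_d/\mf m_oH_d\cong\End(F_J^dM(\kappa)).
\end{equation}
Indeed, the left side is the cyclotomic quotient for the highest weight object $M(\kappa)$ of the $\mf{sl}_J$-action.

\begin{prop}\label{cyclotomic}
The Hecke action induces an isomorphism $H_d\cong\End(F_J^dK)$. For odd $k$, the central element $c_k$ acts on $F_J^dK$ as
\[
q_k=\sum_{t=1}^n(\kappa_t+z_t)^k+\sum_{j=1}^d\bigl((y_j+1)^k-y_j^k\bigr)\in H_d .
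\]
\end{prop}

\begin{proof}
By \eqref{eigen}, $f(y)$ kills $FK\Delta_B(o)$ for every $B$, so it kills $FK$. We obtain a map $H_d\to\End(F_J^dK)$ of free $R^W$-modules of finite rank. It is bijective modulo $\mf m_o$ by \eqref{blw} and Lemma \ref{X}(1). Hence it is bijective.

For odd $k$, the polynomial $(y+1)^k-y^k$ is invariant under $y\mapsto-y-1$. So by \eqref{eigen}, $c_k$ and $q_k$ agree on each section of the iterated filtration of $F_J^dK\Delta_B(o)$. The length of this filtration does not depend on $B$. Thus $c_k-q_k$ is a nilpotent central element of $H_d$, and it vanishes.
\end{proof}

Let $\mc Y\subseteq\mc X_o$ consist of the summands of finite sums of the functors $F_J^dK$, $d\ge0$. There are no nonzero morphisms between these functors for different $d$, as one sees from the action of $c_1$.

Proposition \ref{cyclotomic}, applied to $U$ and $U'$, therefore gives an $R^W$-linear equivalence
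\[
\Theta:\mc Y\to\mc Y'.
\]
It intertwines the $F_i$ with $i\in J$, the endomorphisms $y$ and $\tau$, and the central elements $c_k$. Since $\EE$ also intertwines the Hecke actions, there is an isomorphism
\begin{equation}\label{lift}
(\Theta Y)\Delta(o)\cong\EE(Y\Delta(o)),
\end{equation}
natural in $Y\in\mc Y$.

\subsection{Comparison of endomorphism algebras}
By Lemma \ref{X}, for each $\la\in\La$ there is a unique $X_\la\in\mc X_\chi$ with $X_\la\Delta(\chi)\cong P(\la)$. Every object of $\mc X_\chi$ is a sum of functors $X_\la$ and $\Pi X_\la$.

The ring $R=\End(T)$ acts on $X_\la T\in\mc X_o$. By (P4) and exactness, $X_\la T\Delta(o)$ lies in $\mc O$, and its largest submodule annihilated by $\mf m_\chi$ is $P(\la)$.

The main point is that $\Theta$, which is only $R^W$-linear, respects these actions of $R$. We start with typical weights.

\begin{lem}\label{typical}
Let $\nu\in\La$ satisfy $\nu_t-\nu_{t+1}>0$ for $t\ne a$, and $\nu_t+\nu_{t'}<0$ for $t\le a<t'$. If $m$ is large enough, then $X_\nu T\in\mc Y$, and there is an $R$-equivariant isomorphism $\Theta(X_\nu T)\cong X'_\nu T$.
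\end{lem}

\begin{proof}
By (O1), $P(\nu)=M(\nu)$, so $\End(X_\nu)=R$. Evaluating on $\Delta_B(\chi)$ shows that $c_k$ acts on $X_\nu$, and hence on $X_\nu T$, as
\[
\pi_k=\sum_t(\nu_t+z_t)^k\in R .
\]
The numbers $\nu_t^2$ are distinct. By Vandermonde's determinant, $\pi_1,\pi_3,\dots,\pi_{2n-1}$ have an invertible Jacobian, so they generate $R$ topologically. Thus the action of $R$ on $X_\nu T$ is determined by the $c_k$, by the same formulas for $U$ and $U'$.

Let $\mc O_\nu$ be the summand of $\mc O$ with the central character of $\nu$. Under $\EE$ it becomes a regular typical block of $\gl(a|b)$. This is equivalent to a regular integral block of category $\mc O$ for $\mf l$ \cite{Go}. So $\mc O_\nu$ has exactly one indecomposable projective-injective object.

For large $m$, formula \eqref{eigen} shows that $M(\nu)$ occurs in a Verma flag of some $F_J^dM(\kappa)$. By Lemma \ref{X}(1) and (3), the indecomposable projective-injective object of $\mc O_\nu$ is therefore $Y\Delta(o)$ for some $Y\in\mc Y$. Likewise we get $Y'\in\mc Y'$, and $\Theta Y\cong Y'$ by \eqref{lift}.

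The module $X_\nu T\Delta(o)$ is projective-injective. It lies in $\mc O_\nu$ by (P4). So $X_\nu T\cong Y^{\oplus c}$ for some $c$. The ring $R$ acts through the $c_k$, hence in the same way on each summand. The submodule of $X_\nu T\Delta(o)$ annihilated by $\mf m_\chi$ is $M(\nu)$, which is indecomposable. Therefore $c=1$.

In the same way $X'_\nu T\cong Y'$. Any isomorphism $\Theta(X_\nu T)\cong X'_\nu T$ commutes with the $c_k$, and so with $R$.
\end{proof}

\begin{lem}\label{general}
Let $\la\in\La$. If $m$ is large enough, then $X_\la T\in\mc Y$, and there is an $R$-equivariant isomorphism $\Theta(X_\la T)\cong X'_\la T$.
\end{lem}

\begin{proof}
We first construct $P(\la)$ by the method of \cite{BLW,BD1}. Choose $\nu$ as in Lemma \ref{typical} with $\la_t-\nu_t\ge0$ for all $t$, and with $\la_t+\nu_{t'}<0$ for $t\le a<t'$. Pass from $\nu$ to $\la$ by raising the first coordinate one unit at a time, then the second coordinate, and so on. Let $G$ be the product of the functors $F_i$ prescribed by \eqref{eigen} for these steps.

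By the inequalities on $\nu$, a functor used to raise coordinate $t$ cannot raise a later coordinate. Thus all highest weights in a Verma flag of the projective module $GM(\nu)$ are $\ge\la$ in the dominance order, and $\la$ occurs. So $M(\la)$ is a quotient of $GM(\nu)$, and $P(\la)$ is a summand. By Lemma \ref{X}(1), $X_\la$ is the image of an idempotent $e\in\End(GX_\nu)$.

Take $m$ so large that Lemma \ref{typical} applies and all indices in $G$ lie in $J$. Then $X_\la T\in\mc Y$, and $\Theta(GX_\nu T)\cong G'X'_\nu T$ equivariantly for $R$. Hence $\Theta(eT)$ is an idempotent of $G'X'_\nu T$ commuting with $R$. By Lemma \ref{X}(4), it equals $e'T$ for an idempotent $e'\in\End(G'X'_\nu)$.

Let $X'$ be the image of $e'$. Then $\Theta(X_\la T)\cong X'T$ equivariantly for $R$. Evaluate at $\Delta(o)$ and take the submodules annihilated by $\mf m_\chi$. By \eqref{lift} and (P4), we get $X'\Delta(\chi)\cong\EE P(\la)\cong P'(\la)$. So $X'\cong X'_\la$.
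\end{proof}

For $w=(\la,i_1,\dots,i_d)$ with $\la\in\La$ and $d\ge0$, put $X_w=F_{i_d}\cdots F_{i_1}X_\la$. Write $wi$ for $w$ with $i$ appended. Consider the algebra
\[
\mc E=\bigoplus_{v,w}\Hom(X_vT,X_wT).
\]
It carries three further structures:
\begin{itemize}
\item the homomorphisms $R\to\End(X_wT)$;
\item the maps $F_i:\Hom(X_vT,X_wT)\to\Hom(X_{vi}T,X_{wi}T)$;
\item the components of $y$ on $FX_wT$ and of $\tau$ on $F^2X_wT$.
\end{itemize}

\begin{prop}\label{algebra}
There is an algebra isomorphism $\mc E\cong\mc E'$ respecting these structures.
\end{prop}

\begin{proof}
Let $\Gamma$ be a finite set of indices that is closed under deleting the last letter $i_d$. Let $\mc E_\Gamma$ be the part of $\mc E$ with $v,w\in\Gamma$. Take $m$ so large that all letters occurring in $\Gamma$ lie in $J$, and Lemma \ref{general} applies to all weights occurring in $\Gamma$.

Choose isomorphisms $\Theta(X_\la T)\cong X'_\la T$ as in that lemma, and apply the functors $F_i$ to them. Then $\Theta$ gives an isomorphism $\mc E_\Gamma\cong\mc E'_\Gamma$. It respects the three structures, as far as they are defined within $\Gamma$.

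It remains to choose these isomorphisms compatibly. For $l\ge1$, let $\mc I_{\Gamma,l}$ be the set of structure-preserving isomorphisms between the finite-dimensional algebras $\mc E_\Gamma/\mf m_o^l\mc E_\Gamma$ and $\mc E'_\Gamma/\mf m_o^l\mc E'_\Gamma$. We have shown that it is nonempty. So it is a torsor under the linear algebraic group of structure-preserving automorphisms.

The restriction maps between these sets are equivariant for homomorphisms of algebraic groups. The images of the later sets in a given $\mc I_{\Gamma,l}$ are therefore cosets of closed subgroups, and so they stabilize. The system is countable and directed, so its inverse limit is nonempty by the Mittag-Leffler condition.

Each $\mc E_\Gamma$ is finite over $R^W$, hence complete. An element of the limit is thus the required isomorphism.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{typeA}
There is an equivalence $\Phi:\mc D\to\mc D'$ such that $\Phi X_\la\cong X'_\la$ and $\Phi M(\la)\cong M'(\la)$ for all $\la\in\La$. It intertwines the functors $F_i$ and the endomorphisms $y$ and $\tau$.
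\end{thm}

\begin{proof}
Consider the functor $M\mapsto(X_w^*M)_w$ from $\mc D$ to a product of copies of the category of supermodules in $\mc M_\chi$. It is exact, and it has the left adjoint $(N_w)_w\mapsto\bigoplus_wX_wN_w$.

It is also faithful. Indeed, suppose that all $X_\la^*M$ vanish. Then $\omega M$ is killed by every projective functor with values in $\mc M_\chi$. So $\omega M=0$ by (P2), and $M=0$.

By Beck's theorem, $\mc D$ is the category of modules over the monad given by the matrix of functors $(X_v^*X_w)_{v,w}$. The modules $X_wT\Delta(o)$ lie in $\mc O$, so there are no nonzero morphisms $X_vT\to\Pi X_wT$. By (P3), the odd component of $X_v^*X_w$ vanishes. Thus $X_v^*X_w$ is a projective endofunctor of $\mc M_\chi$, and
\[
\VV(X_v^*X_w)=\Hom(X_vT,X_wT)
\]
as $R$-bimodules.

Under $\VV$, the multiplication of the monad becomes composition in $\mc E$, and its unit becomes the maps $R\to\End(X_wT)$. Since $\VV$ is monoidal and fully faithful, Proposition \ref{algebra} gives an isomorphism between the monads for $U$ and $U'$. We obtain an equivalence $\Phi$ with $\Phi X_w\cong X'_w$ for all $w$.

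In particular $\Phi P(\la)\cong P'(\la)$. So $\Phi$ restricts to an equivalence $\mc O\to\mc O'$ preserving the labels of simple objects. The module $M(\la)$ is the largest quotient of $P(\la)$ whose composition factors have labels $\le\la$. Hence $\Phi M(\la)\cong M'(\la)$.

Finally, the functors $\Phi F_i$ and $F'_i\Phi$ are exact, preserve direct sums, and both send a free module $X_wN$ to $X'_{wi}N$. We check that this identification is natural.

A morphism from $X_vN$ to a sum of free modules $X_wN_w$ is a morphism $N\to\bigoplus_wX_v^*X_wN_w$. The functor $F_i$ acts on such morphisms through natural transformations $X_v^*X_w\to X_{vi}^*X_{wi}$. Under $\VV$ these become the maps $F_i$ on $\mc E$, which are respected by Proposition \ref{algebra}. So the identification is natural on free modules, and it extends to $\mc D$ by taking cokernels. It respects $y$ and $\tau$, because it does so on free modules.
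\end{proof}

We now prove Theorem \ref{main1} in the special case of this section.

\begin{prop}\label{restriction}
For $\xi=(s^a,(-s)^b)$ there is an equivalence $\Psi:\mc C_\xi\to\mc C$ with $\omega\Psi\cong S\otimes-$.
\end{prop}

\begin{proof}
If $n$ is odd, apply $\Phi$ to objects equipped with a further supercommuting action of $C_1$. A Clifford algebra on an even number of generators is a matrix superalgebra. So for either parity of $n$ we obtain an equivalence $\Psi:\mc C_\xi\to\mc C$.

From now on $M(\la)$ denotes the Verma module of $\G$ itself. The functor $\Ind$ refers to $U(\G)$, while $\Ind'$ and $\mc X'_\mu$ refer to $U'\otimes C_n$. Let $E$ be a simple $C_n$-supermodule, of dimension $2^{\lceil n/2\rceil}$. By Theorem \ref{typeA}, $\Psi(M'(\la)\otimes E)\cong M(\la)$ up to parity.

The left adjoints of $\omega\Psi$ and $S\otimes-$ are
\[
G_1=\Psi^{-1}\Ind,\qquad G_2=\Ind'(S^*\otimes-).
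\]
We show that their restrictions to each $\mc M_\mu$ are isomorphic.

Both restrictions lie in $\mc X'_\mu$. This is clear for $G_2$. For $G_1$, use (P2): the restriction of induction to $\mc M_\mu$ is a summand of $X\theta$, with $X\in\mc X_\chi$ and $\theta$ projective. Theorem \ref{typeA} matches the objects of $\mc X_\chi$ on the two sides, and the passage to $C_1$-actions preserves this.

By Lemma \ref{X}(1), it suffices to compare the projective modules $G_1\Delta(\mu)$ and $G_2\Delta(\mu)$. By unitriangularity of decomposition numbers, a projective module is determined by the dimensions of its spaces of morphisms to the modules $M'(\la)\otimes E$ and their parity shifts. By adjunction, these dimensions are the multiplicities of the simple quotient of $\Delta(\mu)$ in the even or odd part of $\omega M(\la)$ and of $S\otimes M'(\la)\otimes E$, respectively.

In each of these two modules the even and odd parts have equal characters. So we only need to compare total characters. Let $\beta$ run over the positive roots of $\mf l$, and $\alpha$ over all positive roots of $\gl(n)$. The weight $\rho$ differs from the Weyl vector of $\mf l$ by a character of $\mf l$, so $\ch S=e^\rho\prod_\beta(1+e^{-\beta})$. Therefore
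\[
\ch\omega M(\la)=2^{\lceil n/2\rceil}e^\la\,\frac{\prod_\alpha(1+e^{-\alpha})}{\prod_\beta(1-e^{-\beta})}=\ch\bigl(S\otimes M'(\la)\otimes E\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\xi$ be arbitrary. By Lemma \ref{parabolic}, parabolic induction is an equivalence $\mc C(\mf k)\to\mc C$. Its effect on $\mf u$-invariants is given by \eqref{levi}.

Now apply Proposition \ref{restriction} to the factors $\mf q(a_j+b_j)$ of $\mf k$, one at a time. The equivalence for one factor commutes with $\Pi$ and with direct sums. So it applies to modules with a supercommuting action of the remaining factors. The isomorphism $\omega\Psi\cong S_j\otimes-$ commutes with that action, by naturality.

A module over the $j$-th factor is parabolically induced, over its even part, from its invariants under the nilradical. The conditions of class and local nilpotency on the remaining factors can thus be tested on these invariants, and they are preserved in both directions.

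The graded tensor product of the algebras $C_{a_j+b_j}$ is $C_r$. We obtain an equivalence $\mc C_\xi\to\mc C(\mf k)$ under which the $\mf u\cap\mf k$-invariants of the image of $N$ are $S_1\otimes\dots\otimes S_k\otimes N$. Composing it with parabolic induction gives $\Psi$.
\end{proof}

\section{Arbitrary Modules and Harish-Chandra Bimodules}\label{sec5}

\subsection{Arbitrary modules}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Let $A$ be the monad $U(\G)\otimes_{U(\G_\even)}-$ on $\G_\even$-supermodules of class $\La$. Its components are projective functors, and its modules are the $\G$-supermodules of class $\La$ over $\G_\even$.

The monad $\omega A\mathrm I$ is associated with the functor $\omega$ on $\mc C$. The monad $SA_\xi S^*$ is associated with the functor $S\otimes-$ on $\mc C_\xi$. By Theorem \ref{main1} they are isomorphic. Lemma \ref{transport} then gives $A\cong\wt S\wt A_\xi\wt S^*$.

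The functor $\wt S$ is exact, with left adjoint $\wt S^*$. It is faithful, because the identity is a summand of $\wt S^*\wt S$ when parity is ignored. So $N\mapsto\wt SN$ is an exact faithful functor on $\wt A_\xi$-modules, with monad $\wt S\wt A_\xi\wt S^*$. Beck's theorem now applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simples}]
By Theorem \ref{main2}(1), it suffices to classify simple $\wt A_\xi$-modules. We follow the usual argument with Kac modules; compare \cite{CM}.

Here $\G_\xi=\G_-\oplus\mf l\oplus\G_+$ is a product of general linear Lie superalgebras. Its grading is given by a central element $\zeta\in\mf l$. Assign the degree $\mu(\zeta)$ to $\mc M_\mu$ and to the corresponding block of $\G_\even$-modules.

Let $A_\pm=U(\mf l+\G_\pm)\otimes_{U(\mf l)}-$. Multiplication gives an isomorphism $A_-A_+\otimes C_r\cong A_\xi$. The functor $A_+$ is the identity plus finitely many summands that raise degrees, and $A_-$ is the identity plus finitely many summands that lower them. By Lemma \ref{transport}, the same statements hold for $\wt A_\pm$ and $\wt A_\xi$.

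A simple $\wt A_\xi$-module is generated by any nonzero homogeneous component, so it has a top degree. A $C_r$-stable subobject of the top component generates a submodule with that same top component. Hence the top component is a simple $U(\G_\even)\otimes C_r$-supermodule. It has the form $L\otimes E$, where $L$ is a simple $\gl(n)$-module of class $\La$ and $E$ is a simple $C_r$-supermodule. The module $E$ is unique up to parity.

Conversely, given $L\otimes E$, let the degree-raising part of $\wt A_+$ act on it by zero, and induce to $\wt A_\xi$. The result is $\wt A_-(L\otimes E)$. It is generated by its top component $L\otimes E$, so it has a unique simple quotient. Every simple module with this top component is a quotient of it. This gives the bijection.
\end{proof}

\subsection{Harish-Chandra bimodules}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Define $\mc H(\G_\even)$ and $\mc H(\mf l)$ in the same way as $\mc H(\G)$. Identify a bimodule $Q$ in either category with the functor $Q\otimes-$ on modules of class $\La$, so that tensor product becomes composition.

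Among the bimodules killed on the right by the $l$-th power of the maximal ideal at $\mu$, the functors $\theta/\theta\mf m_\mu^l$, with $\theta$ projective, are projective generators \cite{BG}. The morphism spaces between them are $\Hom(\theta,\theta')/\mf m_\mu^l\Hom(\theta,\theta')$.

The rule $Q\mapsto\omega Q\mathrm I$ is right exact and compatible with composition. By Lemma \ref{transport}, it matches these generators and their morphisms. Hence it is an equivalence $\mc H(\G_\even)\simeq\mc H(\mf l)$, compatible with tensor products and with the actions of projective functors on both sides.

The category $\mc H(\G)$ consists of the $A$-bimodules in $\mc H(\G_\even)$, with the tensor product over $A$. By part (1), it is equivalent to the category of $SA_\xi S^*$-bimodules in $\mc H(\mf l)$, compatibly with tensor products.

The monad $SA_\xi S^*$ is induction from $U(\mf l)$ to
\[
U(\G_\xi)\otimes C_r\otimes\End(S),
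\]
where $\mf l$ is embedded diagonally in the first and last factors. So its bimodules are the Harish-Chandra bimodules of class $\La$ over this superalgebra.

The superalgebra $C_r\otimes\End(S)$ is finite-dimensional and central simple. Tensoring with it is therefore an equivalence from $U(\G_\xi)$-superbimodules to superbimodules over the displayed algebra, compatible with tensor products. As $S$ is rational, this equivalence preserves and reflects the conditions defining $\mc H(\G_\xi)$.
\end{proof}

\end{document}
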